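\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\define}{\mathrel{\mathop:}=}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Flag-transitive geometries of every Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Coxeter diagram of finite rank we construct a thick, residually connected, flag-transitive geometry of that type. It can be chosen not to be covered by a building precisely when the diagram contains $\mathsf{C}_3$ or $\mathsf{H}_3$, and it can be chosen to be a building precisely when the diagram does not contain $\mathsf{H}_3$.
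\end{abstract}

\section{Introduction}
A geometry of type $M$, in the sense of Tits~\cite{Tit:81}, looks in rank 2 like a building with Coxeter diagram $M$. Throughout this paper such geometries are thick and residually connected, and diagrams have finite rank. Tits proved that the only obstructions to being 2-covered by a building lie in the residues of type $\mathsf{C}_3$ and $\mathsf{H}_3$. Thick buildings of type $\mathsf{H}_3$ do not exist~\cite{Tit:77}. In type $\mathsf{C}_3$ there are flag-transitive geometries not covered by buildings, such as the one of Neumaier~\cite{Neu:84} and two compact examples (see~\cite{Kra-Lyt:14,Pas:18}).

We consider the question of which diagrams belong to a geometry at all. Kac--Moody groups~\cite{Tit:87} and the constructions of Ronan~\cite{Ron:86} and Ronan--Tits~\cite{Ron-Tit:87} supply many examples. As these are buildings, they miss every diagram containing $\mathsf{H}_3$.

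Struyve~\cite{Str:15} gave two free constructions which go further. The first, whose possibility had been announced by Tits, applies to diagrams without a subdiagram of type $\mathsf{A}_3$. The second applies to linear diagrams with labels $3,\dots,3,m$, where $4\leq m<\infty$, and starts from a countably infinite projective space. Struyve also obtained flag-transitive geometries of types $\mathsf{C}_3$, $\mathsf{H}_3$ and $\mathsf{F}_4$. These results leave out the other connected diagrams containing both $\mathsf{A}_3$ and $\mathsf{H}_3$, for instance the compact hyperbolic diagrams with labels $5,3,3,4$ and $5,3,3,5$.

We remove all restrictions on the diagram, both for existence and for flag-transitivity.

\begin{theorem}\label{thm:main}
Let $M$ be any Coxeter diagram and $\kappa$ any infinite cardinal.
\begin{itemize}
\item[(i)] There is a flag-transitive geometry of type $M$ whose panels have cardinality $\kappa$.
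\item[(ii)] It can be chosen not to be 2-covered by a building if and only if $M$ has a subdiagram of type $\mathsf{C}_3$ or $\mathsf{H}_3$.
\item[(iii)] It can be chosen to be a building if and only if $M$ has no subdiagram of type $\mathsf{H}_3$.
\end{itemize}
\end{theorem}

The two `only if' statements are the results of Tits just mentioned. What is new in (iii) is the transitivity, since thick buildings of these types can also be obtained from the blueprints of~\cite{Ron-Tit:87}. One cannot ask for finite panels in general, because a label 5 already excludes this by the theorem of Feit and Higman~\cite{Fei-Hig:64}. We make no claims about finite geometries or about strong transitivity.

If transitivity is not required, then many residues can be prescribed. For a set $E$ of edges of $M$, let $M^E$ be the diagram obtained by erasing these edges, that is, by changing their labels to 2.

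\begin{theorem}\label{thm:base}
Let $E$ be a set of edges of $M$ with labels at least $4$ (possibly $\infty$). Let $\Delta$ be a building of type $M^E$ whose panels all have the same infinite cardinality. Then there are a geometry $\Gamma$ of type $M$ and a surjective morphism $\Gamma\to\Delta$ which maps every residue whose type contains no member of $E$ isomorphically onto a residue of $\Delta$.
\end{theorem}

The second result of~\cite{Str:15} is the case where $\Delta$ is the direct sum of a countable projective space and a countable set. The bound 4 is best possible: erasing an edge of $\mathsf{A}_3$ would otherwise give a three-dimensional projective space containing a non-Desarguesian plane.

Our method is to replace, for each $\{i,j\}\in E$, the incidence graph on the vertices of types $i$ and $j$ of $\Delta$ by a covering graph in which the generalized digons unfold to generalized $m_{i,j}$-gons. These coverings can be built independently of each other and then assembled, so the shape of the diagram plays no role.

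Several ingredients come from earlier work. Building polygons by adding paths goes back to Tits~\cite{Tit:77}. Our projection to $\Delta$ generalizes the `precursors' of~\cite[Section 4]{Str:15}. Davis~\cite{Dav:09} used covering spaces to change labels of a building to $\infty$. Amalgamation was used to obtain transitive geometries by Tent~\cite{Ten:11} and in~\cite[Section 5]{Str:15}.

Section~\ref{section:def} fixes terminology, and Section~\ref{section:free} proves Theorem~\ref{thm:base}. In Section~\ref{section:hom} we make the geometry flag-transitive by letting the building $\Delta$ grow during the construction. Theorem~\ref{thm:main} is deduced in Section~\ref{section:cover}.

\section{Definitions}\label{section:def}

\subsection{Geometries}
A \emph{geometry} over a finite set $I$ consists of a set of vertices, each having a \emph{type} in $I$, and a reflexive symmetric \emph{incidence relation} $*$ under which distinct vertices of the same type are never incident. Morphisms, and in particular automorphisms, preserve types and incidence.

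A \emph{flag} is a set of mutually incident vertices. Its \emph{cotype} is the set of types not occurring in it. A \emph{chamber} is a flag of empty cotype, and $c_i$ denotes the vertex of type $i$ of a chamber $c$. The chambers through a flag of cotype $\{i\}$ form an \emph{$i$-panel}. A \emph{gallery} is a sequence of chambers in which consecutive terms lie in a common panel.

The \emph{residue} $\Gamma_F$ of a flag $F$ of cotype $J$ is the geometry over $J$ induced on the vertices outside $F$ which are incident with all of $F$. We call $J$ its \emph{type} and $|J|$ its \emph{rank}. A geometry is \emph{flag-transitive} if its automorphism group is transitive on the flags of each cotype.

\subsection{Geometries of type $M$}
Geometries of rank 2 are regarded as bipartite graphs. Paths have no repeated vertices. A \emph{generalized $m$-gon} is a bipartite graph with all valencies at least 3 which has girth $2m$ and diameter $m$ if $m<\infty$, and which is a tree if $m=\infty$.

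Let $M=(m_{i,j})$ be a Coxeter diagram over $I$. A geometry is \emph{of type $M$} if every flag lies in a chamber, every panel has at least three chambers, every residue of rank at least 2 is connected, and every residue of type $\{i,j\}$ is a generalized $m_{i,j}$-gon. For a pair $e=\{i,j\}$ we write $m_e\define m_{i,j}$.

A \emph{2-covering} is a surjective morphism of chamber systems which maps each residue of rank at most 2 isomorphically onto a residue. Every connected chamber system has a universal 2-cover. Automorphisms lift to it, and its deck transformations are transitive on each fibre (see~\cite[Chapter 4]{Ron:89}).

\subsection{Buildings}\label{section:buildings}
We refer to~\cite[Chapter 5]{Abr-Bro:08}. Let $W$ be a Coxeter group with generators $s_i$ $(i\in I)$, and let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$. A \emph{building} is a nonempty set of chambers with a $W$-valued distance $\delta$ such that, for $w=\delta(c,d)$ and each generator $s$:
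\begin{itemize}
\item[(W1)] $w=1$ if and only if $c=d$;
\item[(W2)] if $\delta(d,d')=s$, then $\delta(c,d')\in\{w,ws\}$, and $\delta(c,d')=ws$ when $ws$ is longer than $w$;
\item[(W3)] there is a chamber $d'$ with $\delta(d,d')=s$ and $\delta(c,d')=ws$.
\end{itemize}
One has $\delta(d,c)=w^{-1}$, and the chamber in (W3) is unique when $ws$ is shorter than $w$. We identify a building with its geometry, which has the same chambers, and whose vertices and incidences are determined by
\begin{equation}\label{eq:inc}
c_i*d_j \iff \delta(c,d)\in W_{I\setminus\{i\}}W_{I\setminus\{j\}} \qquad (i,j\in I).
\end{equation}
For $i=j$ this says when $c_i=d_i$. A thick building with diagram $M$ is a geometry of type $M$, and its residues are buildings. A building is \emph{Weyl-transitive} if, for each $w$, its automorphism group is transitive on the pairs $(c,d)$ with $\delta(c,d)=w$.

The \emph{$i$-line} of an $i$-panel $P$ is the set $\{c_i : c\in P\}$. We include a proof of the following standard fact.

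\begin{lemma}\label{lem:line}
Two $i$-lines of a building with two common vertices are equal.
\end{lemma}
\proof
Let $P,P'$ be $i$-panels, and let $c\neq d$ in $P$ and $c',d'$ in $P'$ satisfy $c_i=c'_i$ and $d_i=d'_i$. Then $w\define\delta(c,c')$ and $w'\define\delta(d,d')$ lie in $W_{I\setminus\{i\}}$. Multiplying either one by $s\define s_i$, on either side, increases its length. So $ws=\delta(c,d')=sw'$.

For $b\in P\setminus\{c\}$ we have $\delta(b,c')=sw$. By (W3) some $b'\in P'$ satisfies $\delta(b,b')=sws=w'$, whence $b_i=b'_i$. Thus the line of $P$ is contained in that of $P'$, and we conclude by symmetry.
\qed

\section{Geometries of arbitrary type}\label{section:free}

\subsection{Setting}\label{section:setting}
Fix $M$ and a set $E$ of pairs $e\subseteq I$ with $4\leq m_e\leq\infty$. Let $\Delta$ be a building of type $M^E$ with infinite panels.

For $e=\{i,j\}\in E$, let $\Delta_e$ be the incidence graph on all vertices of $\Delta$ of types $i$ and $j$. A \emph{block} of $\Delta_e$ is a subgraph which is the residue of some flag of cotype $e$. (Different flags may give the same block.) Since $e$ has label 2 in $M^E$, a block is the complete bipartite graph on an $i$-line and a $j$-line. By Lemma~\ref{lem:line} the graph $\Delta_e$ has the following property.
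\begin{itemize}
\item[(B)] Each block is a complete bipartite subgraph with infinitely many vertices of both types. Each vertex and each edge lies in a block. Two blocks having two vertices of each type in common are equal.
\end{itemize}
In the next two subsections $Y$ is any bipartite graph with a family of blocks satisfying (B), and $4\leq m\leq\infty$.

\subsection{Intermediate objects}\label{section:inter}
Let $X$ be a bipartite graph with a type-preserving graph morphism $\pi:X\to Y$. For a block $R$, write $X_R$ for the subgraph induced on $\pi^{-1}(R)$. We call $X$ a \emph{partial cover} of $Y$ if it satisfies the following properties.
\begin{itemize}
\item[(I)] The map $\pi$ is injective on the set of neighbours of each vertex.
\item[(P)] For each block $R$, the graph $X_R$ has no cycle of length less than $2m$.
\end{itemize}
It is a \emph{complete cover} if it satisfies the following stronger properties.
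\begin{itemize}
\item[(C)] For each $x\in X$, the map $\pi$ sends the neighbours of $x$ bijectively to the neighbours of $\pi(x)$.
\item[(G)] For each block $R$, the graph $X_R$ is a generalized $m$-gon.
\end{itemize}
A complete cover is surjective on vertices and edges, since each $X_R$ is a nonempty covering graph of the connected graph $R$.

By (I), the image of a path of length 3 has two vertices of each type. Together with (B) this gives the observation on which everything rests:
\begin{equation}\label{eq:key}
\text{\emph{a path of length $3$ lies over at most one block.}}
\end{equation}

For graphs $X\subseteq X'$ with compatible projections we write $X\leq X'$ if $X$ is an induced subgraph and each vertex of $X'\setminus X$ has at most one neighbour in $X$. This relation is transitive, and each term of a $\leq$-chain is $\leq$ its union. It will be needed in Section~\ref{section:hom}, where it plays the role of the functions $g_{i,j}$ of~\cite{Str:15}.

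\subsection{Extension procedures}\label{section:ext}
We enlarge a partial cover $X$ in three ways.

\paragraph{Procedure A -- Starting a block.}
Given a block $R$ with $X_R$ empty, add an isolated vertex over some vertex of $R$.

\paragraph{Procedure B -- Adding a neighbour.}
Given $x\in X$ and a neighbour $v$ of $\pi(x)$ over which $x$ has no neighbour, add a vertex over $v$ adjacent only to $x$.

\paragraph{Procedure C -- Adding a path.}
Put $\ell\define m-1$ if $m<\infty$, and $\ell\define 3$ otherwise. In both cases $\ell\geq3$. Let $R$ be a block, and let $x,y\in X_R$ have equal types if $\ell$ is even and different types if $\ell$ is odd. Suppose that their distance in $X_R$ is at least $m+1$. (For $m=\infty$ this means that they lie in different components.)

Join $x$ to $y$ by a path of length $\ell$ with new interior vertices. Map these to pairwise distinct vertices of $R\setminus\pi(X)$ of the appropriate types, assuming that there are enough such vertices.

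\begin{lemma}\label{lem:ver}
Each procedure yields a partial cover $X'$ with $X\leq X'$.
\end{lemma}
\proof
This is clear for Procedures A and B, which create no cycles. Consider Procedure C. As $\ell\geq 3$, each new vertex has at most one old neighbour, so $X\leq X'$. Each new vertex is alone in its fibre, so (I) is preserved.

A cycle of $X'$ which is not in $X$ contains the whole new path. If it lies over a block, then that block is $R$ by~\eqref{eq:key}. The rest of the cycle is then a path from $x$ to $y$ in $X_R$. For $m=\infty$ there is no such path, and for $m<\infty$ the cycle has length at least $(m-1)+(m+1)=2m$. This proves (P).
\qed

\begin{prop}\label{prop:complete}
Let $\kappa$ be an infinite cardinal, and let $Y$ have $\kappa$ vertices. Let $X$ be a partial cover with at most $\kappa$ vertices, such that each block has $\kappa$ vertices of each type outside $\pi(X)$. Then there is a complete cover $X'$ with $\kappa$ vertices such that $X\leq X'$.
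\end{prop}
\proof
By (B) there are at most $\kappa$ blocks. Let $\Omega$ consist of the vertices of $X$ and $\kappa$ further elements, from which all new vertices will be taken. Form a list of length $\kappa$ in which each block $R$, each pair $(x,v)\in\Omega\times Y$ and each triple $(R,x,y)$ with $x,y\in\Omega$ occurs $\kappa$ times.

Go through the list, applying Procedure A, B or C to the current entry if it satisfies the requirements of that procedure, and taking unions at limit stages. Before any given stage fewer than $\kappa$ vertices have been added. So the unused vertices of $R$ needed in Procedure C are always available. By Lemma~\ref{lem:ver}, the final union $X'$ is a partial cover with $X\leq X'$.

Every entry is visited at arbitrarily late stages. Hence $X'$ satisfies (C), and each $X'_R$ is nonempty with infinite valencies. If $m=\infty$, then Procedure C makes $X'_R$ connected, so it is a tree.

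Suppose $m<\infty$. By Procedure C, two vertices of $X'_R$ whose types are as in that procedure have distance less than $m+1$, and so at most $m-1$ by parity. For any other pair, replacing one vertex by a neighbour shows that the distance is at most $m$. By (P) there is a path of length $m+1$ in $X'_R$, and its first $m$ edges form a shortest path. Its ends have distance at most $m-1$, which gives a cycle of length at most $2m$. So the diameter is $m$ and the girth is $2m$.
\qed

\subsection{Construction of a geometry of type $M$}\label{section:constr}
Return to the building $\Delta$. Suppose that for each $e\in E$ we have a complete cover $\pi_e:X_e\to\Delta_e$, with $m=m_e$. We define a geometry $\Gamma=\Gamma(\Delta,(X_e))$ over $I$.

A vertex of type $i$ is a tuple
\[
x=\bigl(v,(x_e)_{e\in E,\ i\in e}\bigr),
\]
where $v$ is a vertex of $\Delta$ of type $i$ and $x_e$ is a vertex of $X_e$ over $v$. Put $p(x)\define v$. Vertices $x$ and $y$ of different types $i$ and $j$ are incident when
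\begin{enumerate}
\item $p(x)*p(y)$ in $\Delta$, and
\item if $e=\{i,j\}$ belongs to $E$, then $x_e$ and $y_e$ are adjacent in $X_e$.
\end{enumerate}
Thus $p:\Gamma\to\Delta$ is a surjective morphism. A chamber of $\Gamma$ amounts to a chamber $c$ of $\Delta$ together with, for each $e=\{i,j\}\in E$, an edge of $X_e$ over $\{c_i,c_j\}$. These edges can be chosen independently.

\begin{prop}\label{prop:assemble}
The geometry $\Gamma$ is of type $M$. If the cotype of a flag $F$ contains no member of $E$, then $p$ induces an isomorphism $\Gamma_F\to\Delta_{p(F)}$. If $F$ has cotype $e\in E$, then $\Gamma_F\cong (X_e)_R$, where $R$ is the block $\Delta_{p(F)}$.
\end{prop}
\proof
Let $F$ have cotype $J$, and let $v\in\Delta_{p(F)}$ have type $i$. A vertex $x$ over $v$ lies in $\Gamma_F$ exactly when the following holds: for each $e=\{i,j\}\in E$ with $j\notin J$, the vertex $x_e$ is adjacent to $y_e$, where $y$ is the vertex of $F$ of type $j$. By (C) there is exactly one such $x_e$ over $v$. The coordinates $x_e$ with $e\subseteq J$ are unrestricted.

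So the vertices of $\Gamma_F$ of type $i$ correspond bijectively to the tuples
\[
\bigl(v,(x_e)_{e\in E,\ i\in e\subseteq J}\bigr)\quad\text{with } v\in\Delta_{p(F)} \text{ of type $i$ and } \pi_e(x_e)=v.
\]
Incidence in $\Gamma_F$ involves only these coordinates. This gives both descriptions of residues in the statement. In particular $p$ is bijective on panels, and all rank 2 residues are as required. It also shows that $F$ can be enlarged whenever $J\neq\emptyset$, so every flag lies in a chamber.

To see that $\Gamma_F$ is connected for $|J|\geq2$, it suffices to join any two chambers $c,d$ containing $F$ by a gallery of chambers containing $F$. In $\Delta$ there is a gallery from $p(c)$ to $p(d)$ whose chambers contain $p(F)$. It lifts to a gallery starting at $c$ whose chambers contain $F$, as $p$ is bijective on panels. So we may assume $p(c)=p(d)$.

If $e\in E$ is not contained in $J$, then the edges of $X_e$ belonging to $c$ and $d$ share a vertex, so they coincide by (C). If $e\subseteq J$, then changing only the edge in $X_e$ leaves the vertices with types outside $e$ unchanged. This is a move inside a residue of type $e$, which is a generalized polygon. It can therefore be achieved by a gallery whose chambers contain $F$. Changing the edges one at a time leads from $c$ to $d$.
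\qed

\emph{Proof of Theorem~\ref{thm:base}.~}
Let $\kappa$ be the cardinality of the panels. As $I$ is finite and $\Delta$ is connected by galleries, each $\Delta_e$ has $\kappa$ vertices. Apply Proposition~\ref{prop:complete} to the empty partial cover of each $\Delta_e$, and then apply Proposition~\ref{prop:assemble}.
\qed

\section{Flag-transitive geometries}\label{section:hom}
We keep $M$ and $E$ as in Section~\ref{section:setting}. The aim of this section is the following result.

\begin{theorem}\label{thm:hom}
Suppose that there is a Weyl-transitive building $\Delta$ of type $M^E$ whose panels have infinite cardinality $\kappa$. For each $e\in E$, let $Q_e$ be a bipartite graph with at most $\kappa$ vertices and no cycle of length less than $2m_e$. Then there is a flag-transitive geometry of type $M$, with panels of cardinality $\kappa$, in which
\begin{enumerate}
\item each residue whose type contains no member of $E$ is a building, and
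\item each residue of type $e\in E$ has a subgraph isomorphic to $Q_e$.
\end{enumerate}
\end{theorem}

\subsection{Buildings as first order structures}
Let $W$ be the Coxeter group of $M^E$. We regard $\Delta$ as a structure whose elements are its vertices and, for each $e\in E$, the blocks of $\Delta_e$. The language is countable. It has predicates for the finitely many kinds of elements, for incidence, and for membership of a vertex in a block. For each $w\in W$ it also has a $2|I|$-ary relation $\delta_w(c,d)$, expressing that $c$ and $d$ are chambers with $\delta(c,d)=w$.

By a \emph{model} we mean a structure $\Lambda$ of cardinality $\kappa$ elementarily equivalent to $\Delta$. Chambers of $\Lambda$ and the graphs $\Lambda_e$ are defined by incidence as before. Each $\Lambda_e$ satisfies (B), since (B) is expressed by first order sentences. A model need not be a building, because two chambers need not be joined by a gallery. We deal with this in Section~\ref{section:component}.

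An element is \emph{algebraic} over a tuple $a$ if it lies in a finite set definable with parameters from $a$. We use strong elementary amalgamation~\cite[Section 6.4]{Hod:93}:

\begin{quote}
If two structures contain (possibly infinite) tuples satisfying the same formulas, then they embed elementarily in a common structure in such a way that the two tuples are identified, and every element common to both images is algebraic over this tuple.
\end{quote}

For two models the common structure can be taken to be a model, by the L\"owenheim--Skolem theorem. An elementary substructure contains every element algebraic over it. For chambers we have the following.

\begin{lemma}\label{lem:acl}
Any two chambers, in any two models, satisfy the same formulas. A vertex which is algebraic over a chamber belongs to that chamber.
\end{lemma}
\proof
In $\Delta$ a formula holds for all chambers or for none, by transitivity. This passes to every model, which gives the first claim.

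Let $c$ be a chamber of $\Delta$ and $v\notin c$ a vertex of type $i$. Choose a chamber $d\ni v$ with $w\define\delta(c,d)$ as short as possible. Then $w\neq1$, and (W3) shows that $ws_j$ is longer than $w$ for all $j\neq i$. Hence $ws_i$ is shorter than $w$. So all chambers but one in the $i$-panel of $d$ are at distance $w$ from $c$. By Weyl-transitivity, $v$ has an infinite orbit under the stabilizer of $c$.

Consequently, for each formula $\varphi$ and each $n$, the structure $\Delta$ satisfies the sentence `for every chamber $c$, if at most $n$ vertices $v$ satisfy $\varphi(c,v)$, then they all belong to $c$'. These sentences hold in every model.
\qed

\subsection{Intermediate objects}
A \emph{system} $\cA=(\Lambda,(X_e)_{e\in E})$ consists of a model $\Lambda$ and, for each $e\in E$, a partial cover $X_e$ of $\Lambda_e$ (with $m=m_e$) having at most $\kappa$ vertices. It is \emph{complete} if all $X_e$ are complete covers. A \emph{chamber} of $\cA$ is a chamber $c$ of $\Lambda$ together with an edge of $X_e$ over $\{c_i,c_j\}$ for each $e=\{i,j\}\in E$.

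An \emph{embedding} $(\Lambda,(X_e))\to(\Lambda',(X'_e))$ consists of an elementary embedding $\Lambda\to\Lambda'$ and graph embeddings $X_e\to X'_e$ commuting with the projections, such that the image of $X_e$ is $\leq X'_e$. The image of an embedding is a \emph{subsystem} of the target, and the target is an \emph{extension} of it.

Embeddings compose. The union of a chain of at most $\kappa$ complete systems is a complete system extending each of them. This follows from the elementary chain theorem and the fact that an increasing union of generalized $m$-gons is a generalized $m$-gon.

Let $\Lambda'$ be an elementary extension of $\Lambda$, and $X$ a partial cover of $\Lambda_e$. Then
\begin{equation}\label{eq:old}
\begin{gathered}
\text{\emph{if a path of length $3$ in $X$ lies over a block of $\Lambda'_e$,}}\\
\text{\emph{this block is an element of $\Lambda$.}}
\end{gathered}
\end{equation}
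Indeed, by elementarity some block in $\Lambda$ contains the four image vertices, and by (B) it is the given one. In particular $X$ is also a partial cover of $\Lambda'_e$.

\begin{lemma}\label{lem:complete}
Every system has a complete extension.
\end{lemma}
\proof
Let $\Lambda$ be its model. By compactness, $\Lambda$ has an elementary extension of cardinality $\kappa$ in which each block of $\Lambda$ has $\kappa$ new vertices of each of its two types. Repeat this countably many times and let $\Lambda'$ be the union. Every block of $\Lambda'$ has $\kappa$ vertices of each of its types outside $\Lambda$. Now apply Proposition~\ref{prop:complete} to each $X_e$, regarded as a partial cover of $\Lambda'_e$.
\qed

\subsection{Amalgamation}

\begin{prop}\label{prop:amalg}
Let $\cA_1$ and $\cA_2$ be complete systems.
\begin{itemize}
\item[(a)] Given embeddings of a complete system $\cA_0$ in $\cA_1$ and $\cA_2$, there are embeddings of $\cA_1$ and $\cA_2$ in a common complete system which agree on $\cA_0$.
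\item[(b)] Given a chamber of $\cA_1$ and a chamber of $\cA_2$, there are embeddings of $\cA_1$ and $\cA_2$ in a common complete system which send them to the same chamber.
\end{itemize}
\end{prop}
\proof
Let $\Lambda^k$ be the model of $\cA_k$. By strong elementary amalgamation we may regard $\Lambda^1$ and $\Lambda^2$ as elementary substructures of a model $\Lambda$, as follows. In case (a) their intersection is $\Lambda^0$. In case (b), using Lemma~\ref{lem:acl}, the two underlying chambers are identified with a single chamber $c$, and the only common vertices are those of $c$.

Fix $e\in E$ and put $m\define m_e$. For $k=1,2$ let $X^k$ be the graph of $\cA_k$ with index $e$. By~\eqref{eq:old} it is a partial cover of $\Lambda_e$. Let $X^0$ be the corresponding graph of $\cA_0$ in case (a), and the single edge belonging to the given chambers in case (b). In both cases $X^0\leq X^1$ and $X^0\leq X^2$; in case (b) this holds because the graphs are bipartite.

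Let $U$ be obtained by gluing $X^1$ and $X^2$ along $X^0$, without further edges. It has a projection $\pi$ to $\Lambda_e$, and $X^1\leq U$ and $X^2\leq U$. We show that $U$ is a partial cover. Doing this for all $e$ and applying Lemma~\ref{lem:complete} then finishes the proof.

For Property (I) we only have to consider a vertex $x\in X^0$ with neighbours $y_1\in X^1$ and $y_2\in X^2$ over the same vertex $v$. Then $v$ is common to $\Lambda^1$ and $\Lambda^2$, so it lies in $\Lambda^0$ in case (a) and in $c$ in case (b). Either way $x$ has a neighbour $y_0\in X^0$ over $v$. Property (I) in $X^1$ and $X^2$ gives $y_1=y_0=y_2$.

For Property (P), suppose that $Z$ is a cycle of length less than $2m$ in $U_R$, for a block $R$ of $\Lambda_e$. It lies in neither $X^1$ nor $X^2$. So for $k=1,2$ it contains a path $Z_k$ with distinct ends in $X^0$ and nonempty interior in $X^k\setminus X^0$. These two paths have no common edge. Each has length at least 3, because $X^0\leq X^k$.

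In case (b), the path $Z_1$ and the edge $X^0$ form a cycle in $X^1_R$ which is shorter than $Z$. This contradicts (P) for $X^1$.

In case (a), applying~\eqref{eq:old} to $Z_1$ and $Z_2$ shows that $R\in\Lambda^1\cap\Lambda^2=\Lambda^0$. The ends of $Z_k$ therefore lie in the generalized $m$-gon $X^0_R$. A shortest path between them in $X^0_R$ closes $Z_k$ to a cycle in $X^k_R$. For $m=\infty$ this already contradicts (P). For $m<\infty$ the shortest path has length at most $m$, so $Z_k$ has length at least $m$. As this holds for both values of $k$, the cycle $Z$ has length at least $2m$, a contradiction.
\qed

The next step is the usual chain argument of Fra\"iss\'e and J\'onsson.

\begin{prop}\label{prop:limit}
Every complete system has a complete extension whose automorphism group is transitive on its chambers.
\end{prop}
\proof
All systems and subsystems in this proof are complete. A \emph{partial automorphism} of $\cA$ is an isomorphism between two subsystems. It remains a partial automorphism in every extension of $\cA$.

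Let $f$ be a partial automorphism of $\cA$ with domain $\cA_0$. Proposition~\ref{prop:amalg}(a) gives embeddings $g,h:\cA\to\cA'$ with $g|_{\cA_0}=h\circ f$. Identify $\cA$ with its image under $h$. Then $g$ is a partial automorphism of $\cA'$ with domain $\cA$ which extends $f$. Applying the same argument to $g^{-1}$, we extend $f$, in a further extension, to a partial automorphism whose domain and range both contain $\cA$.

In the same way Proposition~\ref{prop:amalg}(b) gives, for any chambers $c,d$ of $\cA$, a partial automorphism of an extension of $\cA$ which maps $c$ to $d$.

Let $\cA^0$ be the given system and $\Phi_0\define\emptyset$. Suppose we have $\cA^n$ and a set $\Phi_n$ of at most $\kappa$ of its partial automorphisms. Using the two observations at most $\kappa$ times in succession, with unions at limit stages, we obtain an extension $\cA^{n+1}$ and a set $\Phi_{n+1}$ of at most $\kappa$ of its partial automorphisms such that
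\begin{itemize}
\item each member of $\Phi_n$ extends to a member of $\Phi_{n+1}$ whose domain and range contain $\cA^n$;
\item for any chambers $c,d$ of $\cA^n$, some member of $\Phi_{n+1}$ maps $c$ to $d$.
\end{itemize}
By the first property, each member of each $\Phi_n$ extends to an automorphism of $\bigcup_n\cA^n$. By the second, the automorphism group of this union is transitive on its chambers.
\qed

\subsection{Construction of a flag-transitive geometry}\label{section:component}
We now prove Theorem~\ref{thm:hom}. Map each $Q_e$ injectively into a block of $\Delta_e$. This makes $(\Delta,(Q_e))$ a system. By Lemma~\ref{lem:complete} and Proposition~\ref{prop:limit} it has a complete extension $\cA=(\Lambda,(X_e))$ whose automorphism group is transitive on chambers.

Let $\cC$ be the set of chambers of $\Lambda$ which can be joined by a gallery to those of $\Delta$. Let $\Delta'$ be the geometry induced by $\Lambda$ on the vertices of these chambers. We claim that $\Delta'$ is a building of type $M^E$ with chamber set $\cC$.

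The following facts are expressed by first order sentences true in $\Delta$, so they hold in $\Lambda$:
\begin{itemize}
\item the relations $\delta_w$ are pairwise disjoint, and $\delta_1$ is equality of chambers;
\item $\delta_{s_i}$ holds exactly for distinct chambers in a common $i$-panel;
\item for each fixed $w$, the pairs satisfying $\delta_w$ obey (W2), (W3) and~\eqref{eq:inc}.
\end{itemize}
By (W2) and induction along galleries, each pair of chambers in $\cC$ satisfies exactly one $\delta_w$. This defines a distance on $\cC$ satisfying (W1)--(W3). By~\eqref{eq:inc} the geometry of the resulting building is $\Delta'$, which proves the claim. Its panels are panels of $\Lambda$, so they are infinite.

Let $F$ be a flag of $\Delta'$ of cotype $e\in E$. By elementary equivalence, its residue in $\Lambda$ is a block of $\Lambda_e$. As this block is complete bipartite, any two chambers of $\Lambda$ through $F$ are joined by a gallery. So the block lies entirely in $\Delta'$. Thus every block of $\Delta'_e$ is a block of $\Lambda_e$. It follows that the subgraph $X'_e$ of $X_e$ induced on the vertices over $\Delta'_e$ is a complete cover of $\Delta'_e$.

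By Proposition~\ref{prop:assemble}, the geometry $\Gamma\define\Gamma(\Delta',(X'_e))$ is of type $M$ and satisfies item 1 of the theorem. Its chambers are the chambers of $\cA$ lying over $\cC$. An automorphism of $\cA$ which maps one of these to another preserves $\cC$, and so induces an automorphism of $\Gamma$. Hence $\Gamma$ is chamber-transitive. It is then flag-transitive, because every flag lies in a chamber.

The panels of $\Gamma$ through a chamber lying over $\Delta$ have cardinality $\kappa$. For each $e\in E$, some residue of type $e$ contains $Q_e$, by Proposition~\ref{prop:assemble}. By transitivity these statements hold for all panels and all residues of type $e$. This proves Theorem~\ref{thm:hom}.
\qed

\section{Covers by buildings}\label{section:cover}
We need four results of Tits.
\begin{itemize}
\item[(T1)] If all labels of a diagram are in $\{2,3,4\}$, then for each field $K$ there is a Weyl-transitive building of that type whose panels are projective lines over $K$. It is the building of a split Kac--Moody group over $K$ (see~\cite{Tit:87} and~\cite[Chapter 8]{Abr-Bro:08}).
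\item[(T2)] If all residues of types $\mathsf{C}_3$ and $\mathsf{H}_3$ of a geometry of type $M$ are 2-covered by buildings, then its universal 2-cover is a building~\cite{Tit:81}.
\item[(T3)] There is no thick building of type $\mathsf{H}_3$~\cite{Tit:77}.
\item[(T4)] A generalized quadrangle occurring as a residue in a thick building of type $\mathsf{C}_3$ is \emph{Moufang} (see~\cite[Chapter 40]{Tit-Wei:02}). This means that for each path $(x_0,\dots,x_4)$, the automorphisms fixing all neighbours of $x_1$, $x_2$ and $x_3$ are transitive on the neighbours of $x_0$ other than $x_1$.
\end{itemize}

\subsection{A configuration excluding the Moufang property}

\begin{lemma}\label{lem:Q}
There is a finite bipartite graph $Q$ without cycles of length less than $8$ which is not a subgraph of any Moufang quadrangle.
\end{lemma}
\proof
Take eleven points $p,q,r,a_i,a'_i,b_i,b'_i$ $(i=1,2)$ and the lines
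\begin{gather*}
L=\{p,q\},\qquad A_i=\{p,a_i,a'_i\},\qquad B_i=\{q,b_i,b'_i\},\\
\{a_i,b_j\}\ \text{ for all } i,j,\qquad \{a'_i,b'_j\}\ \text{ for }(i,j)\neq(2,2),\\
\{a'_2,r\},\qquad \{r,b'_2\}.
\end{gather*}
Two points lie on at most one line, and the only triples of pairwise collinear points are the $A_i$ and $B_i$. So the incidence graph $Q$ has no cycle of length 4 or 6.

Suppose that $Q$ is a subgraph of a Moufang quadrangle. The Moufang property for the path $(A_1,p,L,q,B_1)$ gives an automorphism $u$ which fixes all $A_i$ and $B_j$ and maps $a_1$ to $a'_1$. In a generalized quadrangle, two vertices are joined by at most one path of length 3. Comparing the paths from $a_1$ and $a'_1$ to $B_j$ gives $u(b_j)=b'_j$ for $j=1,2$. Comparing the paths from $b_1$ and $b'_1$ to $A_2$ then gives $u(a_2)=a'_2$.

As $a_2$ and $b_2$ are at distance 2, so are $a'_2$ and $b'_2$. But these are also joined by a path of length 4 through $r$. This yields a cycle of length at most 6, a contradiction.
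\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $K$ be a field of cardinality $\kappa$.

First let $E$ consist of all edges with label at least 4. By (T1) there is a building of type $M^E$ to which Theorem~\ref{thm:hom} applies. Take $Q_e\define Q$ if $m_e=4$, and let $Q_e$ be empty otherwise. We obtain a flag-transitive geometry $\Gamma$ of type $M$ with panels of cardinality $\kappa$. This proves (i).

A building which 2-covers $\Gamma$ is thick and has the same rank 2 residues as $\Gamma$. If $M$ contains $\mathsf{H}_3$, there is no such building by (T3). If $M$ contains $\mathsf{C}_3$, there is none by (T4) and Lemma~\ref{lem:Q}. If $M$ contains neither, then every geometry of type $M$ is 2-covered by a building by (T2). This proves (ii).

Finally suppose that $M$ has no subdiagram of type $\mathsf{H}_3$. Now let $E$ consist of the edges with label at least 5. Again (T1) and Theorem~\ref{thm:hom} give a flag-transitive geometry of type $M$ with panels of cardinality $\kappa$. A subdiagram of type $\mathsf{C}_3$ contains no member of $E$, so all residues of this type are buildings. By (T2) the universal 2-cover is a building of type $M$, and its panels have cardinality $\kappa$. The lifts of automorphisms act transitively on its chambers, so it is flag-transitive. The converse in (iii) follows from (T3).
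\qed

\end{document}
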